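# A short proof that the winner takes it all on scale-free random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two infections compete on a configuration model with power-law degrees of infinite variance, and at least one of them is explosive. Van der Hofstad proved that the type which explodes first occupies almost all vertices, and that the number of vertices occupied by the other type converges in distribution. We give a short, self-contained proof. We define the loser's territory by an explicit inequality on a pair of Galton–Watson trees and show by a first moment computation that it is finite. A deterministic argument then identifies it with the loser's territory in the graph.

## 1. Introduction

### The model

Let $D\ge 2$ be an integer-valued random variable such that, for some $\tau\in(2,3)$,
$$
c\,x^{1-\tau}\le \mathbb P(D>x)\le C\,x^{1-\tau}\qquad(x\ge1). \tag{1}
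$$
Throughout, $c$ and $C$ are positive constants that depend only on the law of $D$ and may change from line to line. "Whp" means with probability tending to $1$ as $n\to\infty$.

The configuration model $G_n$ has vertex set $[n]=\{1,\dots,n\}$. Each vertex receives an independent number of half-edges distributed as $D$, and vertex $n$ receives one more if the total is odd. The half-edges are then paired uniformly at random. The edges carry i.i.d. pairs of weights $(X_1(e),X_2(e))\in(0,\infty)^2$.

At time $0$, types $1$ and $2$ occupy independent uniform vertices $U_1$ and $U_2$. Any convention may be used when $U_1=U_2$. If type $i$ occupies $v$ at time $t$ and $e=vw$ is an edge, then type $i$ occupies $w$ at time $t+X_i(e)$, unless $w$ is already occupied. Ties are broken arbitrarily, and a vertex never changes type. Let $N_i$ be the final number of vertices of type $i$.

### The limit

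Put $\mu=\mathbb E D$, let $\mathbb P(D^\star=k)=k\,\mathbb P(D=k)/\mu$, and put $B=D^\star-1\ge1$. Let $F$ be the forest consisting of two independent Galton–Watson trees $T_1,T_2$ with roots $o_1,o_2$. The roots have offspring law $D$ and all other vertices have offspring law $B$. The edges carry i.i.d. pairs of weights as above.

The *$i$-length* of a path is the sum of its weights $X_i$. We write $\ell_i(u,v)$ for the $i$-length of the path from $u$ to a descendant $v$. A *ray* is an infinite descending path. Define
$$
V_i(u)=\inf\{i\text{-length of a ray starting at }u\},\qquad V^{(i)}=V_i(o_i).
$$
By König's lemma, $u$ has infinitely many descendants within $i$-distance $t$ if and only if some ray from $u$ has $i$-length at most $t$. So $V^{(1)}$ and $V^{(2)}$ are the explosion times of the two independent age-dependent branching processes. Type $i$ is *explosive* if $\mathbb P(V^{(i)}<\infty)>0$.

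On the event $\{V^{(1)}<V^{(2)}\}$, let $K$ be the set of $v\in T_2$ such that every $u\ne o_2$ on the path from $o_2$ to $v$ satisfies
$$
\ell_2(o_2,u)<V^{(1)}+V_1(u). \tag{2}
$$
The right side is the time type $1$ needs to run from $o_1$ to infinity and to come back from infinity to $u$. On $\{V^{(2)}<V^{(1)}\}$, define $K$ with the roles of the types exchanged.

**Theorem.** *Suppose that at least one type is explosive. Then almost surely $V^{(1)}\ne V^{(2)}$ and $K$ is finite, and as $n\to\infty$,*
$$
\Big(\frac{N_1}{n},\ \min(N_1,N_2)\Big)\ \xrightarrow{\ d\ }\ \Big(\mathbf 1_{\{V^{(1)}<V^{(2)}\}},\ |K|\Big).
$$

The two coordinates give parts (a) and (b) of [5, Theorem 1.1].

### Previous work

Deijfen and van der Hofstad [3] proved convergence of both coordinates for exponential weights, the second under a stronger tail assumption than (1). Van der Hofstad [5] treated general continuous weights, with $X_1$ and $X_2$ independent, and simplified the argument. His is the simplest earlier proof that I know of.

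That proof imports a branching process coupling from Bhamidi, van der Hofstad and Hooghiemstra [2], and the limit theorem for passage times from Baroni, van der Hofstad and Komjáthy [1]. It then establishes:

- an epidemic curve, first without and then with competition;
- a moment bound for the degrees of the unoccupied vertices;
- a path-counting bound on the growth of the loser;
- convergence and extinction of a time-inhomogeneous exploration process.

### What is new

The main contribution is the proof. It needs none of these four steps and imports no result on random graphs or first-passage percolation. The key observation is that only finitely many vertices surround $K$. To confine the loser, it suffices to exhibit one fast path of the winner to each of them. We therefore never follow the growth of either infection through the bulk of the graph. The coupling we need is proved directly, using Jensen's inequality.

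Sections 2–4 contain the whole proof in the setting of [5]. The theorem above also adds three things to the statement in [5].

1. The limit is given by the explicit formula (2). The proof in [5] describes the limit in a different way, which we neither use nor verify.
2. The weights $X_1(e)$ and $X_2(e)$ may be dependent, as conjectured in [5, Section 1.3]. This takes no extra work.
3. The weights may have atoms. This takes one additional argument, given in Section 5.

Several ideas come from earlier work. The picture that the first type to reach the high-degree vertices takes them all is from [3], and joining such vertices by cheap edges is from [1]. The clique formed by vertices of degree well above $\sqrt n$ goes back at least to [7]. Dereich and Ortgiese [4] showed that, for a single explosive type, the geodesic from a distant vertex arrives along the ray to explosion. Lemma 1 is standard for continuous weights (see [4, 6]), and Lemma 3 is a version of the coupling in [2].

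### Two elementary facts

Put $\alpha=\tau-2\in(0,1)$. Since $\mu\,\mathbb P(D^\star>x)=x\,\mathbb P(D>x)+\int_x^\infty\mathbb P(D>y)\,dy$, assumption (1) gives
$$
c\,x^{-\alpha}\le\mathbb P(D^\star>x)\le C\,x^{-\alpha}\quad(x\ge1),\qquad \mathbb E\min(1,\theta D^\star)\le C\theta^\alpha\quad(\theta>0). \tag{3}
$$
The last bound follows by writing the expectation as $\int_0^1\mathbb P(D^\star>y/\theta)\,dy$. It also holds for $D$, because $\mathbb P(D=k)\le\mu\,\mathbb P(D^\star=k)$.

For $u$ of depth at most $R$, let $V_{i,R}(u)$ be the least $i$-length of a descending path from $u$ to depth $R$. By König's lemma,
$$
V_{i,R}(u)\uparrow V_i(u)\qquad\text{as }R\to\infty. \tag{4}
$$

## 2. The set $K$ is finite

For a non-root vertex $v$, let $X_i(v)$ be the weight of the edge to its parent, and put $Y_i(v)=X_i(v)+V_i(v)$. Then
$$
V_i(u)=\min\{Y_i(v): v\text{ is a child of }u\}. \tag{5}
$$
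Given the number of children, the terms of this minimum are i.i.d. We write $Y_i$ for a variable with their common law.

**Lemma 1.** *Let type $i$ be explosive. Then:*

*(a) $Y_i$ and $V^{(i)}$ are almost surely finite;*

*(b) $\mathbb P(X_i\le s)\ge\mathbb P(Y_i\le s)>0$ for every $s>0$;*

*(c) the law of $V^{(i)}$ has no atoms.*

*Proof.* (a) By (5), $z=\mathbb P(Y_i=\infty)$ satisfies $z<1$ and $z=\mathbb E z^B$. Since $B\ge1$ and $\mathbb P(B\ge2)>0$, this forces $z=0$.

(b) Along a ray of finite $i$-length, $Y_i(v)\to0$. So almost surely one of the countably many vertices has $Y_i(v)\le s$. This would be impossible if $\mathbb P(Y_i\le s)=0$.

(c) Suppose that $X_i$ has no atoms. Since $X_i(v)$ and $V_i(v)$ are independent, $Y_i$ has no atoms. By (5), neither does $V^{(i)}$. Weights with atoms are treated in Section 5. ∎

It follows that $V^{(1)}\neq V^{(2)}$ almost surely, and that the smaller of the two belongs to an explosive type. Moreover, $V^{(1)}$ is independent of $T_2$. So on $\{V^{(1)}<V^{(2)}\}$, almost surely the two sides of (2) are different for every $u\in T_2$.

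**Lemma 2.** *The set $K$ is almost surely finite.*

*Proof.* By symmetry, assume that type $1$ is explosive and work on $\{V^{(1)}<V^{(2)}\}$. For $s>0$ and $\eta\in(0,\infty]$, call a ray *$(s,\eta)$-bad* if all but finitely many of its vertices satisfy $V_1(v)>s$ and $X_2(v)\le\eta$. Put
$$
q(s)=\mathbb P(Y_1>s),\qquad \lambda(s,\eta)=\mathbb P(X_2\le\eta)\;\mathbb E\big[B\,q(s)^{B-1}\big].
$$

*If $\lambda(s,\eta)<1$, then almost surely there is no $(s,\eta)$-bad ray.* To see this, fix a non-root vertex $v_0$. Count the descending paths $v_0,\dots,v_k$ such that, for each $j<k$, we have $X_2(v_j)\le\eta$ and every child $w\ne v_{j+1}$ of $v_j$ has $Y_1(w)>s$. These conditions concern disjoint sets of edges, so the expected count is $\lambda(s,\eta)^k$, which tends to $0$. By (5), a bad ray would supply such paths of every length from some $v_0$. There are countably many choices of $v_0$, so the claim follows.

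We apply the claim in two ways.

- By Lemma 1(b), $q(s)<1$, so $b\,q(s)^{b-1}$ is bounded in $b$. Since $X_2>0$, for each rational $s>0$ we can choose $\eta_s>0$ with $\lambda(s,\eta_s)<1$.
- By Lemma 1(a), $q(s)\downarrow0$ as $s\to\infty$. By dominated convergence, $\lambda(s,\infty)\to\mathbb P(B=1)<1$. Choose $s_0$ with $\lambda(s_0,\infty)<1$.

Almost surely no ray is bad for any of these countably many pairs.

If $K$ is infinite, then by König's lemma it contains a ray $o_2=v_0,v_1,\dots$. Its $2$-length $t$ satisfies $t\ge V^{(2)}>V^{(1)}$, so (2) gives
$$
\liminf_{k\to\infty}V_1(v_k)\ge t-V^{(1)}>0 .
$$
If $t=\infty$, the ray is $(s_0,\infty)$-bad. If $t<\infty$, then $X_2(v_k)\to0$, and the ray is $(s,\eta_s)$-bad for every rational $s\in(0,t-V^{(1)})$. Both cases have probability zero. ∎

## 3. From the forest to the graph

To *open* a vertex of $F$ is to reveal its degree and the weights of the edges to its children. An *exploration* first opens $o_1$ and $o_2$. It then repeatedly opens an unopened child of an opened vertex, chosen as a measurable function of what has been revealed.

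A subforest containing the roots *embeds* in $G_n$ if some injection of its vertices into $[n]$ has the following properties:

- it maps $o_i$ to $U_i$;
- it maps edges to edges with the same weights;
- the degree of each vertex in $F$ equals the degree of its image in $G_n$.

**Lemma 3.** *For any exploration and any $2\le m<n$, one can couple $F$ and $G_n$ so that the subforest formed by the first $m$ opened vertices embeds in $G_n$ with probability at least $1-Cm^{1+\alpha}n^{-\alpha}$.*

*Proof.* Write $p_k=\mathbb P(D=k)$. In $F$, the degrees $\mathbf k=(k_1,\dots,k_m)$ of the opened vertices have law
$$
Q(\mathbf k)=p_{k_1}p_{k_2}\prod_{j=3}^m\frac{k_jp_{k_j}}{\mu}.
$$
The pairs of weights, in the order revealed, are the initial terms of an i.i.d. sequence $\omega$ independent of $\mathbf k$. The explored subforest is a function of $(\mathbf k,\omega)$.

Run the same exploration in $G_n$ from $U_1,U_2$. The children of a vertex are now its half-edges, other than the one through which it was entered. Opening a child means moving to the vertex at the other end. Abort if some vertex is met twice.

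For each child, the exploration is shown the weights of the corresponding edge. If these were already shown at the other half of that edge, it is shown a fresh independent pair instead. Given the unweighted graph and the sources, the pairs shown are then i.i.d. So they too are the initial terms of an i.i.d. sequence $\omega$, independent of the unweighted graph and the sources.

If the exploration does not abort, every edge it traverses leads to a new vertex, and so was shown with its true weights. It therefore suffices to couple the two versions of $(\mathbf k,\omega)$.

Condition on $\omega$. Fix $\mathbf k$ with $Q(\mathbf k)>0$, put $S=k_1+\dots+k_m$, and fix distinct $w_1,\dots,w_m\in[n-1]$. Let $E$ be the event that $w_j$ has degree $k_j$ for every $j$. The total degree $L$ of $G_n$ satisfies
$$
\mathbb E[L\mid E]\le S+(n-m)\mu+1\le \mu n+S.
$$
Given degrees satisfying $E$, and given that $w_1,\dots,w_{j-1}$ have been opened, step $j\ge3$ leads to $w_j$ with probability at least $k_j/L$. By Jensen's inequality, the probability that $E$ holds and the exploration opens $w_1,\dots,w_m$ in this order is at least
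$$
\frac{\mathbb P(E)}{n^2}\,\mathbb E\Big[\prod_{j=3}^m\frac{k_j}{L}\,\Big|\,E\Big]
\ \ge\ \frac{\mathbb P(E)}{n^2}\prod_{j=3}^m\frac{k_j}{\mu n+S}
\ =\ \frac{Q(\mathbf k)}{n^m}\Big(1+\frac S{\mu n}\Big)^{-(m-2)}.
$$
There are at least $(n-m)^m$ choices of $w_1,\dots,w_m$. Since $S\ge m$ and $\mu\ge1$, the exploration sees $\mathbf k$ without aborting with probability at least
$$
Q(\mathbf k)\Big(1-\frac mn\Big)^m\Big(1+\frac S{\mu n}\Big)^{-(m-2)}\ \ge\ Q(\mathbf k)\Big(1-\frac{2mS}n\Big).
$$
By (3), a maximal coupling therefore fails with probability at most
$$
\mathbb E_Q\min\Big(1,\frac{2mS}{n}\Big)\le\sum_{j=1}^m\mathbb E_Q\min\Big(1,\frac{2mk_j}{n}\Big)\le Cm\Big(\frac mn\Big)^\alpha .\qquad∎
$$

Since $\alpha<1$, we can fix $\beta$ with $\frac12<\beta<\frac1{1+\alpha}$. Call a vertex of $F$ or $G_n$ a *hub* if its degree exceeds $h=n^\beta$.

**Lemma 4.** *Fix an integer $R\ge1$ and $\varepsilon>0$. One can couple $F$ and $G_n$ so that whp both of the following hold.*

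*(a) Some subforest containing all vertices of depth at most $R$ embeds in $G_n$. For each such vertex $u$ and each type $i$, this subforest contains a descending path from $u$ to a hub, of $i$-length at most $V_i(u)$.*

*(b) For each explosive type $i$, any two distinct hubs of $G_n$ are joined by an edge $e$ with $X_i(e)\le\varepsilon$.*

*Proof.* (a) Use the following exploration. First open all vertices of depth at most $R$, and let $M$ be their number. Then, for each such $u$ and each $i$ in turn, run Dijkstra's search below $u$. That is, visit $u$, and repeatedly visit an unvisited child $w$ of a visited vertex with $\ell_i(u,w)$ minimal, opening $w$ if it is not yet open. Stop the search when it visits a hub. After the last search, continue breadth-first.

At each stage of a search, every ray from $u$ contains an unvisited child of a visited vertex. Hence every visited $w$ satisfies $\ell_i(u,w)\le V_i(u)$, and a completed search yields the required path.

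Each of the $2M$ searches opens at most one hub. So all of them are complete once more than $3M$ hubs have been opened. Take $m=\lceil h^\alpha\log n\rceil+2$. The number of non-root hubs among the first $m$ opened vertices is binomial, with mean at least $c\log n$ by (3). Since $M$ is finite and does not depend on $n$, this number exceeds $3M$ whp. Finally, $m^{1+\alpha}n^{-\alpha}\to0$ because $\beta(1+\alpha)<1$, so Lemma 3 gives the embedding whp.

(b) This statement concerns $G_n$ alone. By Lemma 1(b), $p=\mathbb P(X_i\le\varepsilon)>0$. Condition on degrees with total $L\le2\mu n$, which holds whp, and fix hubs $u\ne v$. Pair a free half-edge of $u$ and reveal the weights of the new edge, and do this $\lfloor h/2\rfloor$ times.

Each step uses at most two half-edges of $u$ and at most one of $v$. So every step is possible, and $v$ always has at least $h/2$ free half-edges. Each step therefore produces the required edge with conditional probability at least $ph/(4\mu n)$. The probability that some pair of hubs has no such edge is at most
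$$
n^2\exp\Big(-\Big\lfloor \frac h2\Big\rfloor\frac{ph}{4\mu n}\Big),
$$
which tends to $0$ because $\beta>1/2$. ∎

## 4. Proof of the theorem

We use two immediate properties of the competition. They hold however ties are broken.

**(P1)** If type $i$ occupies $v$ at time $t$, it does so along a self-avoiding path from $U_i$ of $i$-length $t$. The other vertices of this path were occupied earlier by type $i$.

**(P2)** If type $i$ occupies $v$ at time $t$ and $e=vw$ is an edge, then $w$ is occupied by some type by time $t+X_i(e)$.

Let $\partial K$ be the set of vertices outside $K$ whose parent is in $K$. Let $A_{R,\varepsilon}$ be the event that all vertices of $K$ have depth less than $R$ and, when $V^{(1)}<V^{(2)}$,
$$
\ell_2(o_2,u)>V^{(1)}+V_1(u)+\varepsilon\qquad\text{for all }u\in\partial K, \tag{6}
$$
$$
\ell_2(o_2,u)<V_{1,R}(o_1)+V_{1,R}(u)\qquad\text{for all }u\in K\setminus\{o_2\}. \tag{7}
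$$
When $V^{(2)}<V^{(1)}$, exchange the types.

By Lemma 2, $K$ and $\partial K$ are finite. Inequality (2) holds on $K\setminus\{o_2\}$, and its strict reverse holds on $\partial K$ because equality has probability zero. Together with (4), this gives
$$
\mathbb P(A_{R,\varepsilon})\to1\qquad\text{as }R\to\infty\text{ and }\varepsilon\to0. \tag{8}
$$

**Claim.** *Suppose that $A_{R,\varepsilon}$ and the conclusions of Lemma 4 hold, and identify the embedded subforest with its image. Then the type with the larger explosion time occupies exactly the set $K$.*

*Proof.* Say $V^{(1)}<V^{(2)}$. The embedding preserves degrees, so a vertex of depth less than $R$ has no edges in $G_n$ other than its edges in $F$.

*Type $2$ never leaves $K$.* Otherwise, let $u$ be a first vertex outside $K$ that it occupies. By (P1), $u\in\partial K$, and $u$ is occupied at time $t=\ell_2(o_2,u)$.

By Lemma 4, there is a path that descends from $o_1$ to a hub in $T_1$, crosses one edge to a hub in the subtree of $u$, and ascends to $u$, with total $1$-length at most
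$$
V^{(1)}+\varepsilon+V_1(u).
$$
By (6), this is less than $t$. The path avoids $K$, and type $2$ holds no vertex outside $K$ before time $t$. Applying (P2) edge by edge, we find that type $1$ occupies the whole path, including $u$, before time $t$. This is a contradiction.

*Type $2$ occupies all of $K$.* Otherwise, let $u\in K$ be a vertex of least depth that it does not occupy. The parent $w$ of $u$ has type $2$. By (P1) and the first part, $w$ is occupied at time $\ell_2(o_2,w)$. By (P2), $u$ is occupied by time $\ell_2(o_2,u)$, necessarily by type $1$.

Consider the type $1$ path from $o_1$ to $u$ given by (P1). It is self-avoiding and does not contain $w$. Followed forwards from $o_1$, it must descend to depth $R$ in $T_1$. Followed backwards from $u$, it must descend to depth $R$ in $T_2$. These two pieces are disjoint, so its $1$-length is at least $V_{1,R}(o_1)+V_{1,R}(u)$. By (7), this exceeds $\ell_2(o_2,u)$, a contradiction. ∎

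It remains to count the winner's vertices. By Lemma 4, applied with $u=o_1$ and $u=o_2$, the vertices $U_1$ and $U_2$ are connected whp. Since $U_2$ is uniform and independent of $(G_n,U_1)$, the component of $U_1$ has expected size $n-o(n)$. By (P2), this whole component is eventually occupied. Hence $(N_1+N_2)/n\to1$ in probability.

Fix $\delta>0$. Combining this with the Claim, under the coupling of Lemma 4 we have
$$
\min(N_1,N_2)=|K|\qquad\text{and}\qquad\Big|\frac{N_1}n-\mathbf 1_{\{V^{(1)}<V^{(2)}\}}\Big|\le\delta
$$
with probability at least $\mathbb P(A_{R,\varepsilon})-o(1)$. By (8), the theorem follows. ∎

## 5. Weights with atoms

This section is not needed for the continuous weights considered in [5]. Continuity was used only in Lemma 1(c), which we now prove for arbitrary positive weights. Fix an explosive type and drop its index, writing $V$ for $V^{(i)}$ and $o$ for $o_i$.

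Let $g(x)=1-\mathbb E(1-x)^B$ for $x\in[0,1]$. This function is increasing, and for $x>0$,
$$
(1-e^{-1})\,\mathbb P(B\ge1/x)\le g(x)\le\mathbb E\min(1,xB).
$$
So by (3) there are constants $a,b>0$ with $ax^\alpha\le g(x)\le bx^\alpha$.

Put $\varphi(s)=\mathbb P(Y\le s)$ and $\psi(s)=\mathbb P(Y<s)$. By (5), both are fixed points of the map
$$
(\Phi f)(s)=\mathbb E\,g\big(f(s-X)\big).
$$
Let $\varphi_0=\mathbf 1_{[0,\infty)}$ and $\varphi_{k+1}=\Phi\varphi_k$. Then $\varphi_k$ is the distribution function of the variable obtained from $Y$ by counting only the first $k$ edges of each ray. By (4), $\varphi_k\downarrow\varphi$.

Choose $A\ge b$ with $(b/a)A^\alpha\le A$. We show by induction that
$$
\varphi\le A\,\psi^\alpha\varphi_k^{1-\alpha}\qquad\text{for all }k\ge0. \tag{9}
$$
Since $X>0$, we have $\varphi(s-X)\le\psi(s)$. Thus $\varphi\le g(\psi)\le b\psi^\alpha$, which gives (9) for $k=0$. If (9) holds for $k$, then
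$$
g(\varphi)\le b\varphi^\alpha\le bA^\alpha(\psi^\alpha)^\alpha(\varphi_k^\alpha)^{1-\alpha}\le A\,g(\psi)^\alpha g(\varphi_k)^{1-\alpha}.
$$
Evaluate this at $s-X$, take expectations and apply Hölder's inequality to obtain (9) for $k+1$. Letting $k\to\infty$ in (9) gives $\varphi\le A^{1/\alpha}\psi$.

Now fix $t<\infty$. Let $\mathcal G_k$ be generated by the shape of the tree up to depth $k+1$ and its weights up to depth $k$. For $v$ at depth $k+1$ with parent $w$, put $s_v=t-\ell(o,w)$, and let $Z_k=\sum_v\psi(s_v)$. Given $\mathcal G_k$, the variables $Y(v)$ at depth $k+1$ are i.i.d. copies of $Y$. Hence
$$
\mathbb P(V\ge t\mid\mathcal G_k)=\prod_v\big(1-\psi(s_v)\big)\le e^{-Z_k},
\qquad
\mathbb P(V\le t\mid\mathcal G_k)\le\sum_v\varphi(s_v)\le A^{1/\alpha}Z_k .
$$
By Lévy's zero–one law, both conditional probabilities tend to $1$ almost surely on $\{V=t\}$. The first bound then forces $Z_k\to0$, which contradicts the second. Hence $\mathbb P(V=t)=0$. ∎
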